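\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[height=9in,width=6in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ksep}{k^{\mathrm{sep}}}
\newcommand{\Sigmabar}{\overline{\Sigma}}
\newcommand{\Gammabar}{\overline{\Gamma}}
\newcommand{\Gt}{\widetilde{G}}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
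\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short route to twists of the Burkhardt quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the two theorems of Bruin and Filatov on twists of the Burkhardt quartic threefold and their Brauer obstruction. A twist determines an extension of the Galois group by $\{\pm1\}$, and any semilinear representation in which $-1$ acts as $-1$ computes the obstruction. The consequences for rational points then follow from the generic point, with no study of the boundary of the moduli space. We obtain the degree six cover of the quartic from the six tangents that can be drawn from a point to a plane cubic. The proof uses no character theory, can be checked by hand, and also applies in characteristic $5$.
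\end{abstract}
\maketitle

\section{Introduction and results}

Throughout, $k$ is a field of characteristic other than $2$ and $3$, with separable closure $\ksep$. The hypersurface
\[B^{(1)}\colon f=y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0\]
in $\PP^4$ goes back to work on the trisection of periods in genus $2$ (see \cite{Bur,Mas,Cob}). Its forms over $\QQ$ arise in the study of abelian surfaces with prescribed $3$-torsion \cite{BCGP,CCR}. A \emph{twist} of $B^{(1)}$ is a $k$-variety that becomes isomorphic to $B^{(1)}$ over $\ksep$.

Bruin and Filatov \cite[Theorems~1.1 and~1.2]{BF} prove two theorems about arbitrary twists, in characteristic other than $2,3,5$. We give a simpler proof of both. The first attaches a Brauer class to each twist, and is proved in Section~\ref{S:proof1}.

\begin{restatable}{theorem}{thmone}\label{T:one}
Every twist $B$ of $B^{(1)}$ over $k$ has the following properties.
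\begin{enumerate}[label=(\alph*)]
\item It is isomorphic to a quartic in $\PP^4_k$ with $45$ geometric singular points.
\item There are a natural Brauer--Severi threefold $M$ and a rational map $\pi\colon M\dashrightarrow B$ of degree $6$, both defined over $k$.
\item The class $\Ob(B)\in\Br(k)$ of $M$ has period dividing $2$ and index dividing $4$.
\end{enumerate}
\end{restatable}

The Hessian $\He(B)$ meets $B$ in $40$ planes over $\ksep$, the \emph{$j$-planes}. The second theorem interprets a point $\alpha$ outside these planes as a Kummer surface $K_\alpha$. The tangent cone at the marked node of $K_\alpha$ defines a conic, whose Brauer class is denoted by $\Ob(K_\alpha)$. Definitions are in Section~\ref{S:background} and the proof is in Section~\ref{S:proof2}.

\begin{restatable}{theorem}{thmtwo}\label{T:two}
Let $B$ be a twist of $B^{(1)}$ over $k$.
\begin{enumerate}[label=(\alph*)]
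\item The twist determines a Kummer $3$-level structure $\Sigmabar$, and $B\setminus\He(B)$ is the moduli space of quartic Kummer surfaces with $\Sigmabar$-structure.
\item We have $\Ob(K_\alpha)=\Ob(B)$ for every $k$-point $\alpha$ of $B\setminus\He(B)$.
\item If some $j$-plane is defined over $k$, then $\Ob(B)=1$.
\item Suppose that $\Sigmabar$ is the quotient of a full $3$-level structure $\Sigma$ over $k$. Then $M\simeq\PP^3$. If $k$ is infinite, then $B(k)$ is Zariski-dense and $\Sigma\simeq\Jac(C)[3]$ for some genus $2$ curve over $k$ of the form
\[C\colon y^2=x^5+a_1x^4+a_2x^3+a_3x^2+a_4x+a_5.\]
\item If $\Ob(B)$ has index $4$, then no variety $k$-birational to $B$ has a smooth $k$-point. In particular, all $k$-points of $B$ are singular and its desingularization has none.
\end{enumerate}
\end{restatable}

The condition in (d) that $k$ be infinite is tacit in \cite{BF}, and it cannot be omitted. A finite set is not dense, and by \cite[Corollary~2.4]{BN} no genus $2$ Jacobian over $\FF_7$ has fully rational $3$-torsion. Remark~\ref{R:finite} shows that $C$ does exist whenever $\#k>40$.

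The proof in \cite{BF} constructs $M$ inside $\PP^9$ by decomposing a $55$-dimensional representation, using the character table of $\Sp_4(\FF_3)$. It obtains $K_\alpha$ from polars and projective duality, and compares obstructions using the automorphisms of a general Kummer surface. For (e) it treats the open part, the $j$-planes and the exceptional divisors separately. The last case needs an obstruction theory for Kummer surfaces of products of elliptic curves.

None of these steps is needed here. The comparison of obstructions is one cocycle identity (Lemma~\ref{L:odd}), applied in dimensions $4$ and $2$. Part (e) is part (b) at the generic point, and part (c) comes from a plane in $M$. We also prove the properties of $\pi$ that \cite{BF} computes or quotes, starting from an identity for plane cubics. The facts about the quartic that we do quote are listed in Section~\ref{S:untwisted}. They concern only $B^{(1)}$, and chief among them is its classical moduli interpretation, which is also the starting point of \cite{BF}.

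Several ingredients are due to others. The obstruction and its cohomological meaning are from \cite{BF}, where the anticanonical proof of Theorem~\ref{T:one}(a) is credited to Vikulova in a footnote. For $B^{(1)}$, the map $\pi$, its symmetry and its relation to Weierstrass points are classical \cite{Bur,Mas,Cob}; see \cite[\S3]{GrS} for a treatment over algebraically closed fields. Twisting the Weierstrass cover to get (d) is the method of \cite[\S10.2]{BCGP}, and the projection of a plane cubic that we use comes from \cite{BN}. Lemma~\ref{L:odd} is an elementary form of a standard property of twisted sheaves \cite{Lie}, and the conic to which we apply it is Mestre's \cite{Mes}. The proof of (e) is a specialization argument of Lang--Nishimura type \cite{Nis}.

\section{Background}\label{S:background}

\subsection{Brauer--Severi varieties}\label{S:brauer}

Put $G=\Gal(\ksep/k)$. A form of $\PP^{n-1}$ is given by a cocycle $G\to\PGL_n(\ksep)$. If matrices $A_\sigma$ lift this cocycle, then the scalars $A_\sigma\,\sigma(A_{\sigma'})A_{\sigma\sigma'}^{-1}$ form a $2$-cocycle, which defines the class of the form in $\Br(k)$. The \emph{period} of the class is its order. Its \emph{index} is the degree of the division algebra representing it, and divides $n$. By Ch\^atelet's theorem, the following are equivalent: the class is trivial; the form is $\PP^{n-1}_k$; it has a $k$-point; it has a divisor over $k$ that is geometrically a hyperplane. See \cite[Chapters~4 and~5]{GS}.

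\subsection{Kummer surfaces}\label{S:kummer}

Let $C$ be a genus $2$ curve with hyperelliptic involution $\iota$. The system $|2\Theta|$ embeds $\Kum(C)=\Jac(C)/\{\pm1\}$ in $\PP^3$ as a quartic
\[q_2w^2+q_3w+q_4=0,\]
where $q_i$ is a form of degree $i$ in the first three coordinates. The origin maps to the \emph{marked node} $(0:0:0:1)$. The projectivized tangent cone at this node is the conic $q_2=0$. It is canonically isomorphic to $\PP(T_0\Jac(C))=C/\iota$, and $q_3$ cuts out the six branch points on it \cite[Chapter~3]{CF}.

A \emph{quartic Kummer surface} over $k$ is a quartic $K\subset\PP^3$ with a marked $k$-rational node that has this form over $\ksep$. Isomorphisms are projective and preserve the marked nodes. We write $\Ob(K)$ for the Brauer class of the conic at the marked node. Products of elliptic curves form a divisor in the moduli space, so omitting them does not change its birational type.

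\begin{lemma}\label{L:kummer}
Over a separably closed field, each isomorphism $\Kum(C)\to\Kum(C')$ is induced by exactly two isomorphisms $C\to C'$, which differ by $\iota$.
\end{lemma}

\begin{proof}
The induced map of conics respects the branch points, so it has exactly two lifts to the curves. It remains to show that an automorphism of $\Kum(C)$ that is trivial on the conic is the identity. It fixes the first three coordinates and sends $w$ to $cw+\ell$, with $\ell$ linear in those coordinates. The coefficients of $w^2$ and $w$ give $2\ell q_2=(c-1)q_3$. Since $q_2\nmid q_3$, we have $c=1$ and $\ell=0$.
\end{proof}

\subsection{Level structures}\label{S:level}

Let $\Sigma^{(1)}=(\ZZ/3\ZZ)^2\times\mu_3^2$, with its standard $\mu_3$-valued symplectic pairing. Let $\Gamma\simeq\Sp_4(\FF_3)$ be its automorphism group over $\ksep$, with the natural action of $G$, and put $\Gammabar=\Gamma/\{\pm1\}$. The group $\Gammabar$ is simple of order $25920$, its proper subgroups have index at least $27$, and $\Gamma$ is its universal central extension \cite[p.~26]{Atlas}.

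A \emph{full $3$-level structure} is a twist $\Sigma$ of $\Sigma^{(1)}$ by a class in $\HH^1(k,\Gamma)$. A \emph{Kummer $3$-level structure} is a twist $\Sigmabar$ of $\Sigmabar^{(1)}=(\Sigma^{(1)}\setminus\{0\})/\{\pm1\}$ by a class in $\HH^1(k,\Gammabar)$, the class being part of the data. It is the \emph{quotient} of $\Sigma$ if its class is the image of that of $\Sigma$. A \emph{$\Sigmabar$-structure} on $K$ is a $k$-morphism $\Sigmabar\to K$ that is induced over $\ksep$ by a symplectic isomorphism $\varphi\colon\Sigma^{(1)}\to\Jac(C)[3]$. It determines $\varphi$ up to sign.

\subsection{The untwisted quartic}\label{S:untwisted}

For a triple $x=(x_1,x_2,x_3)$, put $S(x)=x_1^3+x_2^3+x_3^3$ and $P(x)=x_1x_2x_3$. We write points of $\PP^4$ as $(y_0:y_1:z)$ with $z=(y_2,y_3,y_4)$, so that
\[f=y_0(y_0^3+y_1^3)+y_0S(z)+3y_1P(z).\]
We use three published facts.

\begin{enumerate}[label=(F\arabic*)]
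\item\label{F:planes} Over $\ksep$, the singular locus of $B^{(1)}$ consists of $45$ nodes, and $B^{(1)}\cap\He(B^{(1)})$ is the union of the $40$ $j$-planes. There are $40$ hyperplanes, the \emph{Steiner primes}, that meet $B^{(1)}$ in four $j$-planes. One of them is $y_0=0$, and every $j$-plane lies in a Steiner prime. See \cite[\S\S1,~3]{BN}.

\item\label{F:moduli} The variety $U=B^{(1)}\setminus\He(B^{(1)})$ is the fine moduli space over $k$ of pairs $(C,\varphi)$, where $C$ is a genus $2$ curve and $\varphi\colon\Sigma^{(1)}\to\Jac(C)[3]$ is a symplectic isomorphism. The action $g(C,\varphi)=(C,\varphi g^{-1})$ extends to a faithful projective action of $\Gammabar$ on $B^{(1)}$. See \cite{vdG} and \cite[\S\S1--3]{BN}.

\item\label{F:branch} Let $\alpha=(y_0:y_1:z)$ be the generic point of $B^{(1)}$, and let $E_\alpha$ be the plane cubic $y_0S+3y_1P=0$. Over $k(B^{(1)})$, the curve attached to $\alpha$ is a double cover of $\PP^1$ with the same branch locus as the projection $E_\alpha\to\PP^1$ from $z$. See \cite[Proposition~2.8]{BN}.
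\end{enumerate}

Let $\sC\to U$ be the universal curve and $\sW\subset\sC$ its locus of Weierstrass points. By universality, $\Gamma\rtimes G$ acts on $\sC_{\ksep}$, and the level structure $\Sigma^{(1)}\times U\to\Jac(\sC)$ is equivariant. Since $\iota$ is the isomorphism from $(C,-\varphi)$ to $(C,\varphi)$, the element $-1\in\Gamma$ acts as $\iota$ on each fibre.

\section{The Maschke cover and its twists}

\subsection{Six tangents to a cubic}

With indices modulo $3$, put
\[d_i=x_{i+1}^3-x_{i+2}^3,\qquad \tau(x)=(x_1d_1,\,x_2d_2,\,x_3d_3).\]
This is the Cauchy--Desboves formula for the point where the tangent at $x$ meets a Hesse cubic again. Define $\pi\colon\PP^3\dashrightarrow\PP^4$ by
\begin{equation}\label{E:pi}
\pi(s:x)=(Y_0:\cdots:Y_4)=\bigl(3sP(x):-sS(x):s^3x+\tau(x)\bigr).
\end{equation}
This is the map of \cite[\S3.1]{BF}, in the coordinates $(t_1,t_2,t_3,t_4)=(s,x_1,x_2,-x_3)$.

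\begin{lemma}\label{L:degree}
The map $\pi$ is a cover of $B^{(1)}$ of degree $6$. It is $k$-birational to the cover $\sW\to U$.
\end{lemma}

\begin{proof}
Put $\Delta=P(x)\bigl(S(x)^3-27P(x)^3\bigr)$. Expanding gives $\sum d_i=\sum x_i^3d_i=0$ and
\[3\sum x_i^3d_i^2-S(x)\sum_{i<j}d_id_j=S(x)^3-27P(x)^3,\qquad \sum x_i^3d_i^3=S(x)d_1d_2d_3.\]
For $z=\mu x+\nu\tau(x)$ we have $z_i=x_i(\mu+\nu d_i)$, so these relations yield
\begin{align}
P(x)S(z)-S(x)P(z)&=\Delta\,\mu\nu^2,\label{E:tangent}\\
f\bigl(3\lambda P(x),-\lambda S(x),z\bigr)&=3\lambda\Delta\,(\mu\nu^2-\lambda^3).\label{E:f}
\end{align}
Taking $(\lambda,\mu,\nu)=(s,s^3,1)$ shows that $\pi$ maps into $B^{(1)}$. When $\Delta\ne0$, equation~\eqref{E:tangent} shows that $x$ and $\tau(x)$ are independent and span the tangent at $x$ to the cubic $P(x)S-S(x)P=0$.

Let $\alpha=(y_0:y_1:z)$ be the generic point of $B^{(1)}$. The cubic $E_\alpha$ is smooth, and its flexes are the points $S=P=0$. The pair $((y_0:y_1),z)$ is generic in $\PP^1\times\PP^2$, because $f=0$ can be solved by rescaling $z$. Hence $z$ lies neither on $E_\alpha$ nor on a flex tangent. By Riemann--Hurwitz, the ramification locus $R$ of the projection from $z$ consists of six reduced points, none of them a flex.

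If $\pi(s:x)=\alpha$, then $-3s^4\Delta=Y_0(Y_0^3+Y_1^3)\neq0$. So $x$ lies on $E_\alpha$ and its tangent passes through $z$, that is, $x\in R$. Conversely, let $x$ be a point of $R$ over any field. Since $x$ is not a flex, $(y_0,y_1)=\lambda(3P(x),-S(x))$ for a unique $\lambda$, and $\lambda\Delta\ne0$ as before. Since $z$ lies on the tangent, $z=\mu x+\nu\tau(x)$ for unique $\mu,\nu$. Now \eqref{E:f} gives $\mu\nu^2=\lambda^3$, so $\pi(s:x)=\alpha$ holds precisely for $s=\lambda/\nu$.

Thus the generic fibre of $\pi$ is $R$. A triple cover has at most one ramification point in each fibre, so $R$ is isomorphic to the branch locus. By \ref{F:branch}, this is the generic fibre of $\sW$.
\end{proof}

\subsection{Symmetries}

In this subsection we work over $\ksep$.

\begin{lemma}\label{L:aut}
We have $\Aut(B^{(1)})=\Gammabar$, and this group is transitive on the $j$-planes.
\end{lemma}

\begin{proof}
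The dualizing sheaf of $B^{(1)}$ is $\sO(-1)$, so automorphisms are projective and permute the Steiner primes. Let $H$ be the stabilizer of $y_0=0$. It permutes the four planes $y_0=y_i=0$. Up to a permutation of $y_1,\dots,y_4$, an element of $H$ therefore has the form $y_0\mapsto y_0$, $y_i\mapsto c_iy_i+b_iy_0$. The monomial $y_0y_2y_3y_4$ does not occur in $f$, so $b_1=0$, and likewise all $b_i$ vanish. The remaining conditions are $c_i^3=c_1c_2c_3c_4=1$. Hence $\#H=24\cdot27$ and
\[\#\Aut(B^{(1)})\le40\cdot\#H=25920=\#\Gammabar.\]
Equality holds by \ref{F:moduli}. So $\Gammabar$ is transitive on the Steiner primes, while $H$ is transitive on the four $j$-planes in $y_0=0$.
\end{proof}

\begin{lemma}\label{L:rho}
There is a unique projective action of $\Gammabar$ on $\PP^3$ for which $\pi$ is equivariant. It comes from a $G$-equivariant homomorphism $\rho\colon\Gamma\to\GL_4(\ksep)$ with $\rho(-1)=-1$. The birational map $\PP^3\dashrightarrow\sW$ of Lemma~\ref{L:degree} is equivariant for this action.
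\end{lemma}

\begin{proof}
Let $N\subset\PGL_4(\ksep)$ be the stabilizer of the span of $Y_0,\dots,Y_4$. It acts on the image of $\pi$, which gives a $G$-equivariant homomorphism $N\to\Gammabar$. We show that this is an isomorphism.

An element of the kernel multiplies all $Y_i$ by one scalar $c$. It is diagonal, because $s,x_1,x_2,x_3$ are the only linear factors of $Y_1,\dots,Y_4$ respectively. Scale it to fix $s$. The terms $s^3x_i$ show that it multiplies each $x_i$ by $c$. Then $Y_1$ and $Y_2$ give $c^3=c=c^4$, so $c=1$.

The diagonal elements of $H$ lift to $\mathrm{diag}(c_1,\dots,c_4)$, and the cyclic shift of $z$ lifts to that of $x$. The transpositions $y_1\leftrightarrow y_2$ and $y_3\leftrightarrow y_4$ lift to
\begin{equation}\label{E:anti}
(s,x)\mapsto(x_1,s,x_2,-x_3)\quad\text{and}\quad(s,x)\mapsto(-s,x_1,x_3,x_2).
\end{equation}
So the image of $N$ contains $H$. For one more element, let $\zeta$ be a primitive cube root of unity, put $\delta=\zeta-\zeta^2$, and define $x'=\Phi x$ by $\delta x'_j=x_1+\zeta^{j-1}x_2+\zeta^{2j-2}x_3$. Then
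\begin{gather*}
\delta^3P(x')=S(x)-3P(x),\qquad \delta^3S(x')=3S(x)+18P(x),\\
\delta\,\tau_1(x')=(x_1+x_2+x_3)(x_1-x_2)(x_2-x_3)(x_3-x_1)=\tau_1(x)+\tau_2(x)+\tau_3(x).
\end{gather*}
The substitution $x\mapsto(x_1,\zeta x_2,\zeta^2x_3)$ commutes with $\tau$ and shifts $x'$ cyclically, so the last line gives $\tau(\Phi x)=\Phi\tau(x)$. Hence $(s:x)\mapsto(s:\Phi x)$ lies in $N$, and its image moves the hyperplane $y_0=0$. The image of $N$ thus has index at most $20$, and so is all of $\Gammabar$.

As $\Gamma$ is the universal central extension, $\Gammabar\simeq N$ lifts to a unique homomorphism $\rho$. Uniqueness makes it $G$-equivariant. The matrices in \eqref{E:anti} anticommute while their images in $\Gammabar$ commute, so $\rho$ does not factor through $\Gammabar$. Therefore the scalar $\rho(-1)$ is $-1$.

Finally, let $a$ be this action on $\PP^3$ and $b$ the birational action transported from $\sW$. Each $a(g)^{-1}b(g)$ lies in the group $A$ of birational deck transformations of $\pi$, which has order at most $6$. Since $\Gammabar$ is simple, its conjugation action on $A$ through $a$ is trivial. So $g\mapsto a(g)^{-1}b(g)$ is a homomorphism $\Gammabar\to A$, which is again trivial by simplicity.
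\end{proof}

\subsection{The obstruction class}\label{S:twisting}

Let $B$ be a twist of $B^{(1)}$. By Lemma~\ref{L:aut} it is given by a cocycle $\xi\colon G\to\Gammabar$, unique up to coboundary. The subgroup
\[\Gt=\{g\sigma\in\Gamma\rtimes G: g\text{ maps to }\xi_\sigma\}\]
is a central extension of $G$ by $\{\pm1\}$. Let $\varepsilon\in\HH^2(k,\mu_2)=\Br(k)[2]$ be its class.

Let $X$ be a quasi-projective $k$-scheme with an action of $\Gamma$ on $X_{\ksep}$ that is compatible with $G$. If $-1$ acts trivially, then $G=\Gt/\{\pm1\}$ acts on $X_{\ksep}$, and Galois descent gives the twist $X^\xi$. Equivariant rational maps defined over $k$ descend to the twists. In particular, $B=(B^{(1)})^\xi$.

\begin{lemma}\label{L:odd}
Let $V\neq0$ be a finite-dimensional $\ksep$-vector space with a continuous semilinear action of $\Gt$ in which $-1$ acts as $-1$. Then $\PP(V)$ descends to a Brauer--Severi variety of class $\varepsilon$.
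\end{lemma}

\begin{proof}
Choose a continuous section $\sigma\mapsto e_\sigma$ of $\Gt\to G$. Then $e_\sigma e_{\sigma'}=c_{\sigma,\sigma'}e_{\sigma\sigma'}$, where the signs $c_{\sigma,\sigma'}$ represent $\varepsilon$. In a basis of $V$, the element $e_\sigma$ acts as $v\mapsto A_\sigma\sigma(v)$ for a matrix $A_\sigma$. Since $-1$ acts as $-1$, we get $A_\sigma\,\sigma(A_{\sigma'})=c_{\sigma,\sigma'}A_{\sigma\sigma'}$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{T:one}}\label{S:proof1}

For convenience, here is the statement again.

\thmone*

\begin{proof}
\leavevmode
\begin{description}
\item[Part (a)] The dualizing sheaf $\omega_B$ is defined over $k$, and $\omega_B^{-1}$ becomes $\sO(1)$ over $\ksep$. Its sections embed $B$ in $\PP^4_k$, with image projectively equivalent to $B^{(1)}$ over $\ksep$. The number of singular points is given by \ref{F:planes}.
\item[Part (b)] Put $M=(\PP^3)^\xi$. The map $\pi$ descends by Lemma~\ref{L:rho} and has degree $6$ by Lemma~\ref{L:degree}. The uniqueness in Lemma~\ref{L:rho} shows that this is the pair $(M,\pi)$ of \cite{BF}.
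\item[Part (c)] Apply Lemma~\ref{L:odd} to $V=(\ksep)^4$, with $g\sigma$ acting as $v\mapsto\rho(g)\sigma(v)$. This gives
\begin{equation}\label{E:ob}
\Ob(B)=\varepsilon,
\end{equation}
so the period divides $2$. The index divides $4$ because $M$ is a form of $\PP^3$.\qedhere
\end{description}
\end{proof}

\section{Obstructions and rational points}

\subsection{Proof of Theorem~\ref{T:two}}\label{S:proof2}

We keep the notation of Section~\ref{S:twisting}, so that $U^\xi=B\setminus\He(B)$.

\thmtwo*

\begin{proof}
\leavevmode
\begin{description}
\item[Part (a)] Put $\Sigmabar=(\Sigmabar^{(1)})^\xi$. The element $-1$ acts trivially on $\sK=\Jac(\sC)/\{\pm1\}$, so we can twist the map $\Sigmabar^{(1)}\times U\to\sK$. This gives a family $\sK^\xi\to U^\xi$ with $\Sigmabar$-structure. Let $K_\alpha$ be its fibre at $\alpha$. The ambient space of the quartic model descends with it, and is $\PP^3$ because the marked node is rational.

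We claim that a quartic Kummer surface with $\Sigmabar$-structure over a field $L\supset k$ is isomorphic to $K_\alpha$ for a unique $\alpha\in U^\xi(L)$, by a unique isomorphism. First let $L$ be separably closed. By Lemma~\ref{L:kummer}, an isomorphism of two such objects has two lifts $C\to C'$. One takes $\varphi$ to $\varphi'$ and the other takes it to $-\varphi'$. So these isomorphisms correspond bijectively to isomorphisms $(C,\varphi)\to(C',\varphi')$, and the claim follows from \ref{F:moduli}. For general $L$, apply this over $L^{\mathrm{sep}}$. By uniqueness, both $\alpha$ and the isomorphism are Galois invariant. The claim also identifies $K_\alpha$ with any other realization of the point $\alpha$, such as the one by polars in \cite{BF}.

\item[Part (b)] A point $\alpha\in U^\xi(k)$ is a point of $U(\ksep)$ fixed by $\Gt$. So $\Gt$ acts semilinearly on the curve $C=\sC_\alpha$, and hence on $V=T_0\Jac(C)$. The element $-1$ acts as $\iota$ on $C$, and therefore as $-1$ on $V$. The conic at the marked node of $K_\alpha$ is the descent of $\PP(V)$. By Lemma~\ref{L:odd} and \eqref{E:ob}, its class is $\Ob(B)$.

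\item[Part (c)] For a $j$-plane $J$, pull back along $\pi$ the pencil of hyperplanes containing $J$. The fixed divisor of the resulting pencil of quartics is a plane $\Pi_J$. Indeed, by Lemma~\ref{L:aut} it suffices to check this for $y_0=y_1=0$, where the pencil is spanned by $sP(x)$ and $sS(x)$. If $J\subset B$ is defined over $k$, then so is $\Pi_J\subset M$. Ch\^atelet's theorem gives $M\simeq\PP^3$.

\item[Part (d)] By hypothesis, $\Sigma$ is given by a cocycle $\eta\colon G\to\Gamma$ that lifts $\xi$. Then $\sigma\mapsto\eta_\sigma\sigma$ splits $\Gt$, so $\varepsilon=1$ and $M\simeq\PP^3$. Through this splitting, $\sC$ descends to a family of curves over $U^\xi$ whose Jacobians have $3$-torsion $\Sigma$. Its Weierstrass locus is $\sW^\xi$, which is $k$-birational to $M$ by Lemma~\ref{L:rho}.

If $k$ is infinite, then $k$-points are dense in $M$, hence in $B$ and in $\sW^\xi$. A $k$-point of $\sW^\xi$ gives a curve $C$ with $\Jac(C)[3]\simeq\Sigma$ and a rational Weierstrass point. Placing that point at infinity gives a model $y^2=cx^5+\cdots$. Substituting $(x/c,y/c^2)$ for $(x,y)$ makes it monic.

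\item[Part (e)] Let $D$ be the division algebra representing $\Ob(B)$, and put $F=k(B)$. Suppose that some model of $F$ has a smooth $k$-point. Its local ring $\sO$ has fraction field $F$ and embeds in $k[[u_1,u_2,u_3]]$. So $D\otimes_k\sO$ embeds in $D[[u_1,u_2,u_3]]$, which has no zero divisors. Clearing denominators, we see that $D\otimes_kF$ has none either, so it is a division algebra. By part (b), applied to $B_F$ and the generic point of $B$, its class is that of a conic. Hence $D$ has degree at most $2$.\qedhere
\end{description}
\end{proof}

\begin{remark}\label{R:finite}
The curve in (d) also exists if $k$ is finite with $\#k>40$. Let $M^\circ\subset M\simeq\PP^3$ be the complement of the planes $\Pi_J$. It has a $k$-point, since it is the complement of a surface of degree at most $40$. In the coordinates of \eqref{E:pi}, the four coordinate planes are among the $\Pi_J$, so $Y_0$ does not vanish on $M^\circ$. By symmetry, $\pi$ maps $M^\circ$ into $U^\xi$. Since $M^\circ$ is normal and $\sW^\xi\to U^\xi$ is finite, the rational map $M^\circ\dashrightarrow\sW^\xi$ is a morphism. Thus $\sW^\xi$ has a $k$-point.
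\end{remark}

\end{document}
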